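\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{remark}
\newtheorem*{claim}{Claim}

\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\cE}{\mathscr{E}}
\newcommand{\cF}{\mathscr{F}}
\newcommand{\db}{\bar{\partial}}
\newcommand{\off}{\mathrm{off}}
\newcommand{\loc}{\mathrm{loc}}
\renewcommand{\geq}{\geqslant}
\renewcommand{\leq}{\leqslant}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\pdeg}{p-deg}
\DeclareMathOperator{\End}{End}

\title{A short proof of the wild nonabelian Hodge correspondence on curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Biquard and Boalch which
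matches stable parabolic connections with irregular singularities on a
curve with stable parabolic Higgs bundles having poles of higher order.

One argument gives both directions, and the residues may have
nilpotent parts. Besides classical analysis, we use only Donaldson's
solution of the Dirichlet problem on a compact manifold with boundary.
\end{abstract}

\section*{Introduction}

Nonabelian Hodge theory passes between flat connections and Higgs
bundles by means of a harmonic metric. It was developed in the compact
case by Hitchin, Donaldson, Corlette and Simpson
\cite{Hi87,Do87,Co88,Si88}. On a curve, Simpson \cite{Si90} allowed
simple poles, and Biquard and Boalch \cite{BB04} allowed poles of
arbitrary order. Our aim is to reach their correspondence by a shorter
route.

Let $X$ be a compact connected Riemann surface and $P$ a finite set of
punctures, each with a local coordinate $z$. We consider holomorphic
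bundles $\cE$ on $X$, carrying a connection or a Higgs field with poles
in $P$,
\begin{align}
D&=d+A_n\frac{dz}{z^n}+\cdots+A_1\frac{dz}{z}+\text{holomorphic terms},
\label{int-D}\\
\theta&=T_n\frac{dz}{z^n}+\cdots+T_1\frac{dz}{z}+\text{holomorphic terms},
\label{int-H}
\end{align}
and a flag with weights in $[0,1[$ in the fiber at each puncture. As in
\cite[assumption 1.1]{BB04}, the irregular part must be diagonalizable.
Precisely, we require a \emph{compatible frame} $(v_a)$, with weights
$\gamma_a$, such that
\begin{enumerate}
\item the $A_i$ (or the $T_i$) are diagonal for $i\geq2$;
\item the step of weight $c$ of the flag is spanned by the $v_a$ with
$\gamma_a\geq c$, and $A_1$ (or $T_1$) preserves the flag.
\end{enumerate}
The \emph{graded residue} is obtained from $A_1$ (or $T_1$) by deleting
the entries which link basis vectors with different weights or
different irregular parts. The parabolic degree $\pdeg$ is the degree
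plus the sum of all the weights, and a subbundle has the induced
weights. An object of parabolic degree zero is \emph{stable} if every
invariant subbundle $\cF\neq0,\cE$ has $\pdeg\cF<0$.

\begin{theorem}[Biquard--Boalch]\label{th:cor}
Harmonic metrics give a bijection between the isomorphism classes of
stable parabolic connections (\ref{int-D}) and those of stable
parabolic Higgs bundles (\ref{int-H}), both of parabolic degree zero.
At each puncture, corresponding objects have compatible frames in which
$T_i=\frac12A_i$ for $i\geq2$, the two graded residues have the same
nilpotent part, and
\begin{equation}\label{table}
\alpha_a=\re\mu_a-[\re\mu_a],\qquad\lambda_a=\frac{\mu_a-\beta_a}{2}.
\end{equation}
Here $\beta_a$ and $\mu_a$ are the weights and the eigenvalues of the
graded residue for the connection, $\alpha_a$ and $\lambda_a$ are those
for the Higgs bundle, and $[\cdot]$ is the integer part.
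\end{theorem}

This is theorem 0.1 of \cite{BB04}. The conventions on the degree and
the residue are those of \cite{Si90}; they are spelled out for the
irregular case in \cite[section 1]{Bo12}. We also show that the
harmonic metric is mutually bounded with an explicit model. The results
of \cite{BB04} on hyperK\"ahler metrics are not considered here.

The proof in \cite{BB04} develops gauge theory in Sobolev spaces whose
weights depend on the block of $\End\cE$, minimizes the Donaldson
functional, and rules out concentration at the punctures by a blow-up
argument. It is written out for semisimple residues, and refers to the
analysis of \cite{Bi97} for the nilpotent parts. Earlier, Sabbah
\cite{Sa99} had obtained the harmonic metric of an irreducible
connection from the Stokes structure and Simpson's existence theorem.
Mochizuki \cite{Mo11,Mo21} proved a far more general correspondence, in
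any dimension. On a curve it rests on Simpson's existence theorem, on a
wild form of Simpson's main estimate, and on the extension theory of
bundles whose curvature is bounded in the Poincar\'e metric.

We use none of these results. In particular we never estimate a
derivative of the harmonic metric pointwise near a puncture. Three
observations make this possible.
\begin{enumerate}
\item If a sequence of solutions of the Dirichlet problem diverges,
then one of its exterior powers, divided by its trace, converges to the
projection onto a destabilizing line.
\item The irregular part makes a Dirichlet integral coercive on the
off-diagonal blocks. This inequality holds for the model, so it holds
for every metric mutually bounded with the model. It gives all the decay
that we need.
\item The harmonic bundle differs from its model by terms which are
square integrable against $\log(1/|z|)$. This is just enough to
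determine the model, including its nilpotent part.
\end{enumerate}

The other ingredients are known. The joint treatment of the two sides
is that of Deligne's $\lambda$-connections \cite{Si97}. The model comes
from \cite{Si90,Sa99,BB04}, and the identities of section
\ref{s_adapted} go back to Donaldson and Simpson, see
\cite[section 3]{Si88}. Exhaustion by Dirichlet problems is Mochizuki's
method \cite{Mo20}; his uniform bound comes from the Donaldson
functional. The idea of extracting a weakly holomorphic projection from
diverging metrics is due to Uhlenbeck and Yau \cite{UY86}. The remaining
sources are indicated where they are used.

Section \ref{s_model} describes the model, and section \ref{s_analysis}
contains three lemmas of linear analysis. In section \ref{s_adapted} we
express stability in terms of a metric, and in section \ref{s_harmonic}
we construct the harmonic metric. The object on the other side is
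extended over the punctures in section \ref{s_extension}, and the proof
is completed in section \ref{s_proof}.

\section{Local model}\label{s_model}

We may suppose $P\neq\emptyset$, by adding a point with no pole and zero
weights; by theorem \ref{th:cor} itself, such a point stays of this kind
on the other side. Put $\kappa=1$ for a connection and $\kappa=0$ for a
Higgs bundle, and call either object a \emph{parabolic
$\kappa$-connection}. Let $E$ be the underlying smooth bundle on
$X^\circ=X-P$, and $m$ its rank.

For a local coordinate $w$, write $\partial=\partial/\partial w$ and
$\db=\partial/\partial\bar w$. The holomorphic structure and the
$\kappa$-connection give commuting operators $L_1$ and $L_2$ on $E$,
which obey the Leibniz rule along $V_1=\db$ and $V_2=\kappa\partial$. A
hermitian metric $h$ defines commuting operators $M_1$ and $M_2$ by
$$
V_j\,h(\sigma,\tau)=h(L_j\sigma,\tau)+h(\sigma,M_j\tau).
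$$
Thus $-M_j$ is the formal adjoint of $L_j$. These operators act on the
exterior powers of $E$, and on $\End E$, where
$(L_j\xi)^*=M_j(\xi^*)$. Set
$$
F(h)=\sum[M_j,L_j],\quad
\Delta=\sum V_j\bar V_j=(1+\kappa)\partial\db,\quad
|L\xi|^2=\sum|L_j\xi|^2 .
$$
Under a change of coordinate these transform as densities, so their
integrals are well defined. The metric is \emph{harmonic} if $F(h)=0$.

There are a unique unitary connection $\nabla$ and a unique field
$\Phi\,dw$ such that
\begin{equation}\label{LM}
\begin{aligned}
L_1&=\nabla_{\db}+\kappa\Phi^*,& L_2&=\kappa\nabla_\partial+\Phi,\\
M_1&=\nabla_\partial-\kappa\Phi,& M_2&=\kappa\nabla_{\db}-\Phi^*.
\end{aligned}
\end{equation}
Solving (\ref{LM}), one sees that $\nabla_\partial$, $\nabla_{\db}$,
$\Phi$ and $\Phi^*$ are constant linear combinations of the $L_j$ and
$M_j$. Put $G_1=[\nabla_{\db},\Phi]$ and
$G_2=[\nabla_\partial,\nabla_{\db}]+[\Phi,\Phi^*]=G_2^*$. Then
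$$
[L_1,L_2]=G_1-\kappa G_1^*-\kappa G_2,\qquad
F(h)=(1-\kappa)G_2+2\kappa(G_1+G_1^*).
$$
For either value of $\kappa$, the equations $[L_1,L_2]=F(h)=0$ are
therefore Hitchin's equations $G_1=G_2=0$. So a harmonic metric for one
value of $\kappa$ produces on $X^\circ$ an object for the other value.

Near a puncture we always take $w=\log z$, and write $z=re^{i\vartheta}$
and $r=e^{-t}$. Thus $\partial t=\db t=-\frac12$. The $L^p$ spaces there
refer to the measure $dt\,d\vartheta$ on a half-cylinder $t>T$, where
$T$ may be increased at will. H\"older's inequality gives
$r^{-\epsilon}L^p\subset r^{-\epsilon'}L^{p'}$ for $\epsilon'>\epsilon$
and $p'\leq p$.

The model depends on diagonal matrices $\Theta$, $\lambda$, $\alpha$ and
a nilpotent matrix $N$ commuting with them. The entries of $\Theta$ are
polynomials in $1/z$ of degree less than $n$ without constant term,
those of $\lambda$ are complex numbers, and those of $\alpha$ lie in
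$[0,1[$. We conjugate $N$, in each joint eigenspace, so that
$H=[N^*,N]$ is diagonal and $[H,N]=-2N$. Let $\hat h$ be the metric for
which a frame $e$ is orthonormal, and set in this frame
\begin{equation}\label{model}
\hat\nabla_{\db}=\db-\frac\alpha2+\frac H{4t},\quad
\hat\nabla_\partial=\partial+\frac\alpha2-\frac H{4t},\quad
\hat\Phi=\Theta+\lambda+\frac N{2t}.
\end{equation}
We have $[\hat\nabla_{\db},\hat\Phi]=(2N+[H,N])/4t^2=0$ and
$[\hat\nabla_\partial,\hat\nabla_{\db}]=H/4t^2=-[\hat\Phi,\hat\Phi^*]$,
so this solves Hitchin's equations. Let $\hat L_j$, $\hat M_j$ be the
operators (\ref{LM}) of the model.

Let $\gamma$ be the diagonal matrix with entries in $[0,1[$ for which
$J=\gamma-\alpha+2\kappa\re\lambda$ is integral, and put
$\nu=\kappa\gamma+(1+\kappa)\lambda$. Let $q$ be a diagonal matrix of
polynomials in $1/z$ with $\partial q=\Theta$. The frame
$$
f=e\,\exp\big(\kappa(q-\bar q-N^*+2i\im\lambda\,\log r)+iJ\vartheta\big)
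$$
differs from $e$ by a bounded matrix with bounded inverse. Using
$e^{\ad N^*}(H+2N^*)=H$ and $e^{\ad N^*}(2N-H)=2N+H$, we find in the
frame $f$
\begin{equation}\label{frame-f}
\hat L_1=\db-\frac\gamma2+\frac H{4t},\quad
\hat L_2=\kappa\Big(\partial-\frac\gamma2+\frac H{4t}\Big)
+(1+\kappa)\Theta+\nu+\frac N{2t}.
\end{equation}
In the frame $v=f\,r^\gamma t^{H/2}$ this becomes
\begin{equation}\label{frame-v}
\hat L_1=\db,\qquad\hat L_2=\kappa\partial+(1+\kappa)\Theta+\nu+\frac N2 .
\end{equation}
For $\kappa=0$ we have $(\gamma,\nu)=(\alpha,\lambda)$. For $\kappa=1$
the pair $(\beta,\mu)=(\gamma,\nu)$ is arbitrary, and it determines
$(\alpha,\lambda)$ by (\ref{table}). So the two objects underlying one
model are related exactly as in theorem \ref{th:cor}.

Group the basis vectors into \emph{blocks} according to the entries of
$\Theta$, and let $\xi_\off$ be the part of a matrix $\xi$ which links
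different blocks. This has the same meaning in the frames $e$, $f$ and
$v$. A nonzero difference of two entries of $\Theta$ has a pole, so that
\begin{equation}\label{gap}
|[\Theta,\xi]|\geq c\,r^{-1}|\xi_\off|\qquad\text{for small }r.
\end{equation}

\begin{lemma}\label{l_normal}
Near a puncture, a parabolic $\kappa$-connection has a compatible frame,
with graded residue $\nu+N/2$, with the following property. If it is
identified with the frame $v$ of the model, then $L_1=\hat L_1$ and
$L_2=\hat L_2+b$, where
$$
|b|_{\hat h}=O(r^\delta),\qquad|b_\off|_{\hat h}=O(r^{n+1})
$$
for some $\delta>0$. The curvature $F(\hat h)$ of $(L_1,L_2)$ is
trace-free and $O(r^\delta)$.
\end{lemma}
\begin{proof}
In a compatible frame $L_2=\kappa\partial+(1+\kappa)\Theta+B$ with $B$
holomorphic. Suppose $B_\off=O(z^k)$, $k\geq0$. There is a holomorphic
$x=O(z^{k+1})$ with $(1+\kappa)[\Theta,x]=-B_\off$. The change of frame
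$1+x$ turns $B$ into $B-B_\off+O(z^{k+1})$. It keeps the frame
compatible and does not alter the graded residue. We repeat this until
$B_\off=O(z^{n+3})$. A constant change of frame commuting with $\Theta$
and $\gamma$ then brings the graded residue to the form $\nu+N/2$.

In the frame $f$, the matrix of $b$ is the conjugate of $B-\nu-N/2$ by
$r^\gamma t^{H/2}$. An entry $(a,a')$ of $B-\nu-N/2$ vanishes at $0$
unless $\gamma_a>\gamma_{a'}$, and all the weights lie in $[0,1[$. This
gives both bounds on $b$.

Since $\hat L_1b=0$, we have $\hat M_2b=-(1+\kappa)[\hat\Phi^*,b]$. This
is trace-free, and it is $O(r^\delta)$ for $\delta\leq1$ because
$[\Theta^*,b]=[\Theta^*,b_\off]$. Finally
$F(\hat h)=\hat M_2b+(\hat M_2b)^*+[b,b^*]$.
\end{proof}

\section{Analysis on the disk}\label{s_analysis}

Call a function $\psi$ near a puncture \emph{negligible} if
$\int_{T<t<T+1}|\psi|=o(T)$ as $T\to\infty$. By Jensen's inequality,
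$\log(1+|\xi|)$ is negligible whenever $\xi\in r^{-\epsilon}L^4$ for all
$\epsilon>0$.

\begin{lemma}\label{l_flux}
Let $\psi$ be smooth and negligible, with $\Delta\psi\geq-Cr^\delta$.
Then $\Delta\psi$ is integrable, and the flux of $\psi$ through the
circle $t=T$ tends to $0$ as $T\to\infty$. If $\psi$ is bounded, then
$t\Delta\psi$ is integrable.
\end{lemma}
\begin{proof}
The mean $\rho(t)$ of $\psi$ on the circles satisfies
$\rho''\geq-Ce^{-\delta t}$. So $\rho'$ has a limit in
$]-\infty,+\infty]$, and the limit is $0$ because $\psi$ is negligible.
This proves the first assertion. It also gives
$\rho'(t)\leq Ce^{-\delta t}$. If $\psi$ is bounded, then
$\int_T^{T'}t\rho''dt=[t\rho'-\rho]_T^{T'}$ is therefore bounded above
as $T'\to\infty$, which proves the second.
\end{proof}

\begin{lemma}\label{l_laurent}
Let $G$ be holomorphic on the punctured disk, and $c$ a real number. If
$r^cG\in r^{-\epsilon}L^1$ and $c+\bZ$ does not meet $]-\epsilon,0[$,
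then $r^cG$ is bounded near $0$.
\end{lemma}
\begin{proof}
If $G=\sum G_kz^k$, then $|G_k|r^{c+k}$ is at most the mean of $r^c|G|$
on the circle of radius $r$. So $G_k\neq0$ implies $c+k>-\epsilon$,
hence $c+k\geq0$.
\end{proof}

We shall apply this to the entries of $r^{\gamma'}Gr^{-\gamma}$, where
$G$ is a holomorphic matrix. For weights in $[0,1[$, this product is
bounded if and only if $G$ is holomorphic at $0$ and $G(0)$ maps each
step of the flag of $\gamma$ into the step of the same weight of the
flag of $\gamma'$.

The next lemma is a weighted form of the similarity principle for
generalized analytic functions \cite{Ve62}; compare
\cite[section 7]{BB04}. Here $\gamma$ is any real diagonal matrix, the
basis is grouped into blocks in any way, and
$$
\db_\gamma\xi=\db\xi-\tfrac12[\gamma,\xi]
=r^\gamma\,\db(r^{-\gamma}\xi r^\gamma)\,r^{-\gamma}.
$$

\begin{lemma}\label{l_db}
Let $a$ be a matrix function with $a\in L^2$ and $a_\off\in r^nL^2$.
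Near the puncture, the equation $\db_\gamma g+ag=0$ has a solution,
invertible almost everywhere, such that $g_\off\in r^{n-1}L^4$ and, for
every $\epsilon>0$,
$$
g,\ g^{-1}\in r^{-\epsilon}L^4,\qquad\partial g\in r^{-\epsilon}L^{4/3}.
$$
If $a$ is smooth, then $g$ is smooth and invertible everywhere.
\end{lemma}
\begin{proof}
For any integer $k$, the function $K=z^k/\pi(z-1)$ is a fundamental
solution of $\db$ on the whole cylinder. If $0<c+k<1$, then $r^cK$ is
$O(1/|w|)$ near $w=0$ and decays exponentially at both ends. By the
Hardy--Littlewood--Sobolev inequality \cite[chapter V]{St70},
convolution with $r^cK$ maps $L^{4/3}$ to $L^4$. So for $c\notin\bZ$
the operator $\db$ has a bounded right inverse
$r^{-c}L^{4/3}\to r^{-c}L^4$.

Fix $\epsilon>0$ so small that no set $\gamma_i-\gamma_j+\bZ$ meets
$]-3\epsilon,0[$. On $t>T$ put
$$
\|\xi\|_p=\|r^\epsilon\xi\|_{L^p}+\|r^{\epsilon-n}\xi_\off\|_{L^p},\qquad
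\eta=\|a\|_{L^2}+\|r^{-n}a_\off\|_{L^2}.
$$
Working entry by entry, we obtain a right inverse $S$ of $\db_\gamma$
with $\|S\xi\|_4\leq C\|\xi\|_{4/3}$, where $C$ does not depend on $T$.
By H\"older's inequality, $\|a\xi\|_{4/3}$ and $\|\xi a\|_{4/3}$ are at
most $C\eta\|\xi\|_4$. As $\eta\to0$ when $T\to\infty$, for large $T$ we
can solve
$$
g=1-S(ag),\qquad\check g=1+S(\check ga)
$$
by Neumann series. The norms $\|g-1\|_4$ and $\|\check g-1\|_4$ are at
most $C\eta\|1\|_4\leq C\eta e^{-\epsilon T}$. In particular $g-1$ and
$\check g-1$ are $O(\eta)$ in $L^4$ of the annulus $T<t<T+2$. By the
Calder\'on--Zygmund inequality, $g$ and $\check g$ are in
$W^{1,4/3}_\loc$, so the product rule applies to them.

The product $G=\check gg$ satisfies $\db_\gamma G=0$ and lies in
$r^{-2\epsilon}L^2$. By lemma \ref{l_laurent} it is bounded near the
puncture. The moduli of the entries of $G-1$ are subharmonic. They are
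$O(\eta)$ on the circle $t=T+1$ by the mean value inequality, hence on
$t\geq T+1$ by the maximum principle. So for large $T$ the inverse of
$G$ is bounded there, and $g^{-1}=G^{-1}\check g\in r^{-\epsilon}L^4$.

Let $g_1$ be the solution obtained from a smaller $\epsilon_1$. Then
$g_1^{-1}g$ and its inverse are killed by $\db_\gamma$ and lie in
$r^{-2\epsilon}L^2$, so they are bounded. Hence
$g^{\pm1}\in r^{-\epsilon_1}L^4$ for every $\epsilon_1>0$. It follows
that $g$ and $\db g$ lie in $r^{-\epsilon_1}L^{4/3}$ for every
$\epsilon_1>0$. The same holds for $\partial g$, by the
Calder\'on--Zygmund inequality on annuli of length one. If $a$ is
smooth, then $g$ and $\check g$ are smooth by elliptic regularity, and
$\check gg$ is invertible everywhere.
\end{proof}

\section{Adapted metrics}\label{s_adapted}

Let $v$ be a frame of $\cE$ at a puncture which splits the flag, and
$h_\gamma$ the metric for which $vr^{-\gamma}$ is orthonormal. Another
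such frame gives a mutually bounded metric. We say that $h$ is
\emph{adapted} to $\cE$ if, at each puncture, the norms of the identity
$(E,h_\gamma)\to(E,h)$ and of its inverse lie in $r^{-\epsilon}L^4$ for
all $\epsilon>0$. A metric mutually bounded with $\hat h$ is adapted.

\begin{lemma}\label{l_unique}
A metric on a holomorphic bundle over $X^\circ$ is adapted to at most
one parabolic extension over $X$.
\end{lemma}
\begin{proof}
Let $G$ be the transition matrix between frames of two such extensions.
Then $r^{\gamma'}Gr^{-\gamma}$ and its inverse lie in $r^{-\epsilon}L^2$
for all $\epsilon>0$. By lemma \ref{l_laurent} they are bounded.
\end{proof}

Let $\cF\subset\cE$ be an invariant subbundle of rank $k$, and $p$ the
orthogonal projection of $\Lambda^kE$ onto the line $\det\cF$. We keep
the notation $F(h)$ for the curvature of $\Lambda^kE$.

\begin{lemma}\label{l_degree}
If $h$ is adapted and $F(h)=O(r^\delta)$, then
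$$
(1+\kappa)\pi\,\pdeg\cF=\int_{X^\circ}\tr(F(h)p)-|Lp|^2 .
$$
\end{lemma}
\begin{proof}
Let $\sigma$ be a local holomorphic generator of $\det\cF$. Then
$L_j\sigma=c_j\sigma$ with $\bar V_jc_j=0$. Differentiating
$\bar V_j\log|\sigma|^2=\bar c_j+h(M_j\sigma,\sigma)/|\sigma|^2$ along
$V_j$, we obtain the Chern--Weil formula
$$
\Delta\log|\sigma|^2=\frac{|(1-p)M\sigma|^2}{|\sigma|^2}-\tr(F(h)p)
=|Lp|^2-\tr(F(h)p).
$$
Choose a metric $|\cdot|_1$ on $\det\cF$ over $X^\circ$ for which, at
each puncture, a generator has norm $r^c$, where $c$ is the sum of the
weights of $\cF$ there. By the Poincar\'e--Lelong formula,
$\int_{X^\circ}\Delta\log|\sigma|_1^2=-(1+\kappa)\pi\pdeg\cF$. Near a
puncture $|\cdot|_1$ is mutually bounded with the metric induced by
$h_\gamma$, as one sees by choosing a frame which splits the flag and
begins with a frame of $\cF$. So the globally defined function
$\psi=\log(|\sigma|^2/|\sigma|_1^2)$ is negligible. Lemma \ref{l_flux}
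and Stokes' formula give $\int_{X^\circ}\Delta\psi=0$.
\end{proof}

Stability will be used only through the following lemma. It combines the
one-dimensional case of the regularity theorem of \cite{UY86} with
Simpson's comparison of the analytic and algebraic degrees
\cite[section 6]{Si90}.

\begin{lemma}\label{l_stable}
Let $\cE$ be stable of degree zero, and $h$ a metric mutually bounded
with $\hat h$ near the punctures, with $F(h)=O(r^\delta)$. Let $0<k<m$,
and let $p\in W^{1,2}_\loc(\End\Lambda^kE)$ be almost everywhere the
orthogonal projection onto the line of a decomposable vector. If
$Lp\in L^2$ and $Lp=p\,Lp$, then
$$
\int_{X^\circ}|Lp|^2>\int_{X^\circ}\tr(F(h)p).
$$
\end{lemma}
\begin{proof}
Near a puncture, use the frame of $\Lambda^kE$ induced by $f$, and write
$f$, $\gamma$, $H$ for the induced objects. Apply lemma \ref{l_db}, with
a single block, to $a=H/4t+L_1p$. By (\ref{frame-f}), the columns
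$\sigma$ of $fgr^\gamma$ satisfy $L_1\sigma=-(L_1p)\sigma$. Hence
$$
L_1(p\sigma)=(L_1p)\sigma-p(L_1p)\sigma=0 .
$$
The sections $p\sigma$ are thus holomorphic, and they do not all vanish.
They lie in $r^{-C}L^4$ for some $C$, so they are meromorphic at the
puncture. The same argument applies around any point of $X^\circ$, with
a holomorphic frame and $\gamma=H=0$.

Therefore the image of $p$ agrees almost everywhere with a holomorphic
line subbundle of $\Lambda^k\cE$ over $X$. This line is decomposable, so
it is $\det\cF$ for a subbundle $\cF$ of rank $k$. It is preserved by
$L_2$, since $L_2p=p\,L_2p$, and so $\cF$ is invariant. Now apply lemma
\ref{l_degree} and the inequality $\pdeg\cF<0$.
\end{proof}

We end with the identities which compare a harmonic metric $h$ to
another metric $h_0$. Write $h_0=h(u\,\cdot,\cdot)$, so that $u$ is large
where $h$ is small. Let $M_j$, the norms and the adjoints refer to
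$h_0$, and put $F_0=F(h_0)$. The operators associated to $h$ are
\begin{equation}\label{Mh}
M_j^h=u\circ M_j\circ u^{-1}=M_j-(M_ju)u^{-1}.
\end{equation}
So $0=F(h)=F_0+\sum L_j((M_ju)u^{-1})$, that is,
\begin{equation}\label{eq-u}
\sum L_jM_ju=\sum(M_ju)u^{-1}(L_ju)-F_0u .
\end{equation}
Taking the trace, we get
\begin{equation}\label{tr-u}
\Delta\tr u=|u^{-1/2}Lu|^2-\tr(F_0u).
\end{equation}
Now put $p=u/\tr u$. We have $L_ju=(\tr u)(L_jp+p\,V_j\log\tr u)$, and
$\tr L_jp=0$, so there is no cross term when the square in (\ref{tr-u})
is expanded. The result is
\begin{equation}\label{logtr}
\Delta\log\tr u=|p^{-1/2}Lp|^2-\tr(F_0p).
\end{equation}
These formulas hold equally on $\Lambda^kE$, with $\Lambda^ku$ in place
of $u$.

\section{Harmonic metrics}\label{s_harmonic}

\begin{theorem}\label{t_he}
A stable parabolic $\kappa$-connection of degree zero has a harmonic
metric which is mutually bounded with $\hat h$ near each puncture. Every
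adapted harmonic metric is a constant multiple of this one.
\end{theorem}

We rely on the following result of Donaldson \cite[theorem 1]{Do92}.
\emph{On a holomorphic bundle over a compact connected K\"ahler manifold
with nonempty smooth boundary, every smooth hermitian metric given on
the boundary extends to a unique metric, smooth up to the boundary,
whose Chern curvature $R$ satisfies $\Lambda R=0$.}

It solves the Dirichlet problem for harmonic metrics on any compact
connected domain $Y\subset X^\circ$ with smooth boundary, by the usual
dimensional reduction (see \cite[section 2.1]{LM20} for $\kappa=0$).
Indeed, the open surface $X^\circ$ has a nowhere vanishing holomorphic
form $dw$. Take the product of $Y$ with a flat torus with coordinate
$\zeta$, and the metric $|dw|^2+|d\zeta|^2$. The parallel vector fields
$V_1-\kappa\partial_\zeta$ and $V_2+\partial_{\bar\zeta}$ are orthogonal,
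have the same length, and span an isotropic plane. So they are the
$(0,1)$-vectors of a K\"ahler structure. The commuting operators
$L_1-\kappa\partial_\zeta$ and $L_2+\partial_{\bar\zeta}$ make the
pullback of $E$ holomorphic. For boundary values pulled back from
$\partial Y$, Donaldson's metric is invariant under the torus by
uniqueness. For an invariant metric, his equation is $F(h)=0$.

\begin{proof}[Proof of theorem \ref{t_he}]
Extend the metrics $\hat h$ to a metric on $X^\circ$. The trace of its
curvature has compact support by lemma \ref{l_normal}, and integral zero
by lemma \ref{l_degree}. Multiplying the metric by $e^\varphi$ subtracts
$\Delta\varphi$ from the curvature. So, with a suitable
$\varphi\in C^\infty(X)$, we obtain a metric $h_0$, mutually bounded
with $\hat h$, such that $\tr F_0=0$ and $F_0=O(r^\delta)$.

Let $X_i$ be the complement of the disks $t>i$. Let $h_i$ be the
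harmonic metric on $X_i$ equal to $h_0$ on the boundary, and write
$h_0=h_i(u_i\,\cdot,\cdot)$. By (\ref{logtr}) on $\Lambda^mE$, the
function $\log\det u_i$ is harmonic, so $\det u_i=1$.

\begin{claim}
The functions $\tr u_i$ are uniformly bounded.
\end{claim}

For $0\leq k\leq m$, consider (omitting the index $i$)
$$
\varphi_k=\log\tr\Lambda^ku_i-\log\binom mk,\qquad c_k=\max\varphi_k .
$$
We have $\varphi_0=\varphi_m=0$. Since $\det u_i=1$, the function
$\varphi_k$ is nonnegative. It vanishes on $\partial X_i$, so its outward
derivative is nonpositive. This has two consequences, by (\ref{logtr}).
First, $p_i=\Lambda^ku_i/\tr\Lambda^ku_i$ satisfies
\begin{equation}\label{fisher}
\int_{X_i}|p_i^{-1/2}Lp_i|^2\leq\int_{X_i}\tr(F_0p_i).
\end{equation}
Secondly, the extension of $\varphi_k$ by zero satisfies
$\Delta\varphi_k\geq-C|F_0|$ on $X$, in the sense of distributions. With
respect to a smooth area form on $X$, the density $|F_0|$ is in $L^s$
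for some $s>1$. Green's formula then bounds $c_k$ by the mean of
$\varphi_k$ plus a constant, that is,
\begin{equation}\label{L1}
\|c_k-\varphi_k\|_{L^1(X)}\leq C .
\end{equation}

Suppose that $c_1\to\infty$ along a subsequence. Since
$$
\sum_{k=1}^{m-1}(m-k)(2c_k-c_{k-1}-c_{k+1})=mc_1,
$$
we may fix $0<k<m$ and suppose that $2c_k-c_{k-1}-c_{k+1}\to\infty$. Let
$e^{x_1}\geq\cdots\geq e^{x_m}$ be the eigenvalues of $u_i$. Then
$\varphi_l=x_1+\cdots+x_l+O(1)$ for each $l$, so by (\ref{L1})
$$
x_k-x_{k+1}=2\varphi_k-\varphi_{k-1}-\varphi_{k+1}+O(1)\longrightarrow\infty
$$
in measure, and almost everywhere along a subsequence. Thus the largest
eigenvalue of $p_i$ tends to $1$ almost everywhere. It always has a
decomposable eigenvector.

Write $Lp_i=p_i^{1/2}Y_i$. By (\ref{fisher}) the $Y_i$, extended by zero,
are bounded in $L^2$. As $0\leq p_i\leq1$ and $Mp_i=(Lp_i)^*$, the $p_i$
are bounded in $W^{1,2}_\loc$. After extracting a subsequence, $p_i\to p$
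weakly in $W^{1,2}_\loc$ and almost everywhere, and $Y_i\to Y$ weakly in
$L^2$. The limit $p$ is the projection onto a decomposable line, and
$Lp=p^{1/2}Y=pY$. Hence $Lp=p\,Lp$, and (\ref{fisher}) gives
$$
\int|Lp|^2\leq\int|Y|^2\leq\int\tr(F_0p).
$$
This contradicts lemma \ref{l_stable}, and proves the claim.

So $u_i$ and $u_i^{-1}$ are uniformly bounded. The function $\tr u_i$
takes its minimum on $\partial X_i$, so integration of (\ref{tr-u})
bounds $Lu_i$ in $L^2$. To pass to the limit we use a Calabi-type
interior estimate (compare \cite{Do92,BS94}). Work in a coordinate disk
of $X^\circ$, write $h=h_i$, and put
$a_l=M_l^h-M_l=-(M_lu_i)u_i^{-1}$. The $M_j^h$ commute, so the Jacobi
identity gives $\sum_j[M_j^h,[L_j,M_l^h]]=[F(h),M_l^h]=0$. Therefore
$$
\sum_jM_j^hL_ja_l=-\sum_j(M_j+\ad a_j)[L_j,M_l]=O(1+|a|),
$$
because the endomorphisms $[L_j,M_l]$ do not depend on $i$. Since
$F(h)=0$,
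$$
\Delta|a_l|_h^2=|La_l|_h^2+|M^ha_l|_h^2
+2\re h\Big(\sum_jM_j^hL_ja_l,\,a_l\Big)\geq-C(1+|a|_h^2).
$$
The function $1+|a|_h^2$ is bounded in $L^1$, so it is locally bounded,
uniformly in $i$, by the mean value inequality for subsolutions
\cite[theorem 9.20]{GT83}. Thus the $u_i$ are locally bounded in $C^1$.
The principal part of (\ref{eq-u}) is $\Delta u$, so they are locally
bounded in every $C^l$. A subsequence of $(h_i)$ converges to a harmonic
metric $h$, mutually bounded with $h_0$.

Finally let $h'$ be an adapted harmonic metric, and write
$h=h'(u\,\cdot,\cdot)$. The function $\log\tr u$ is negligible. By
(\ref{logtr}) with $h$ as the reference metric, and lemma \ref{l_flux},
we get $Lp=0$ for $p=u/\tr u$. Then $Mp=0$ too, so $p$ has constant
eigenvalues and its spectral projections are killed by $L$. If one of
them had rank $0<k<m$, its $k$-th exterior power would contradict lemma
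\ref{l_stable}. So $u$ is scalar, and $\log\tr u$ is harmonic. Being
negligible, it extends over the punctures (expand it in Fourier series),
and so it is constant.
\end{proof}

\section{The canonical extension}\label{s_extension}

Let $h$ be the metric of theorem \ref{t_he}, and $(\nabla,\Phi)$ the
corresponding solution of Hitchin's equations. From now on $M_j$ and the
adjoints refer to $h$, except for the operators of the model. We work
near a puncture, with the identification of lemma \ref{l_normal}. The
norms of $h$ and $\hat h$ are equivalent. Consider the differences
\begin{equation}\label{diff}
\nabla_\partial-\hat\nabla_\partial,\quad
\nabla_{\db}-\hat\nabla_{\db},\quad
\Phi-\hat\Phi,\quad\Phi^*-\hat\Phi^* .
\end{equation}
They are constant linear combinations of the $L_j-\hat L_j$ and
$M_j-\hat M_j$.

\begin{lemma}\label{l_energy}
The differences (\ref{diff}) lie in $t^{-1/2}L^2$.
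\end{lemma}
\begin{proof}
Write $\hat h=h(u\,\cdot,\cdot)$. The function $\tr u$ is bounded, and
$\Delta\tr u\geq c|Lu|^2-Cr^\delta$ by (\ref{tr-u}). So
$t^{1/2}Lu\in L^2$ by lemma \ref{l_flux}. Now $L-\hat L=O(r^\delta)$,
and $|M-\hat M|\leq C(|Lu|+r^\delta)$ by (\ref{Mh}).
\end{proof}

The next lemma is where the irregular singularity is dealt with. We
measure the failure of a projection to be selfadjoint, as Simpson does
in his main estimate \cite[section 2]{Si90}, but we do so in $L^2$, with
exponential weights in the manner of Agmon \cite{Ag82}.

\begin{lemma}\label{l_decay}
The off-diagonal parts of the differences (\ref{diff}) lie in $r^nL^2$.
\end{lemma}
\begin{proof}
Let $\Pi$ be the projection onto one block. We have
$\hat L\Pi=\hat M\Pi=0$, and $L\Pi=O(r^{n+1})$ by lemma \ref{l_normal}.
It is enough to prove that $M\Pi=[M-\hat M,\Pi]$ lies in $r^nL^2$. Put
$y=\Pi-\Pi^*$. This is bounded, and $Ly=L\Pi-(M\Pi)^*$, so we must show
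that $Ly\in r^nL^2$. Below, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$
are the $L^2$ norm and product, and $\xi$ is a section of $\End E$ with
compact support in $t>T$, with $T$ large.

We first bound $Ly$ by $y$. Since $F(h)=0$, integration by parts gives
$\langle L\Pi,L\xi\rangle=\langle M\Pi,M\xi\rangle$. If $\xi^*=-\xi$,
taking adjoints shows that
$\langle L\Pi^*,L\xi\rangle=-\overline{\langle M\Pi,M\xi\rangle}$.
Therefore
$$
\langle Ly,L\xi\rangle=2\re\langle L\Pi,L\xi\rangle .
$$
Take $\xi=\chi^2y$, where $\chi(t)$ is real with compact support. Then
\begin{align*}
\|L(\chi y)\|^2
&=\re\langle Ly,L(\chi^2y)\rangle+\sum\|(V_j\chi)y\|^2\\
&\leq2\|\chi L\Pi\|\big(\|L(\chi y)\|+\|\chi'y\|\big)+\|\chi'y\|^2,
\end{align*}
and so
\begin{equation}\label{cacc}
\|L(\chi y)\|\leq C\big(\|\chi'y\|+\|\chi L\Pi\|\big).
\end{equation}

Next, for every $\xi$ we have the coercive estimate
\begin{equation}\label{coer}
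\|r^{-1}\xi_\off\|\leq C\big(\|L\xi\|+\|\xi\|\big).
\end{equation}
Indeed, this statement involves no derivative of the metric, and
$L-\hat L$ is bounded. So we may replace $h$ by $\hat h$ and $L$ by
$\hat L$. The model is harmonic, hence $\|\hat M\xi\|=\|\hat L\xi\|$. As
$(1+\kappa)[\hat\Phi,\xi]=\hat L_2\xi-\kappa\hat M_1\xi$, and
$\hat\Phi-\Theta$ is bounded, (\ref{coer}) follows from (\ref{gap}).

Finally, split $E$ into the image of $\Pi$ and its $h$-orthogonal
complement. Then
$$
\Pi=\begin{pmatrix}1&x\\0&0\end{pmatrix},\quad
y=\begin{pmatrix}0&x\\-x^*&0\end{pmatrix},\quad
[\Pi,y]=\begin{pmatrix}-xx^*&x\\x^*&x^*x\end{pmatrix}.
$$
Hence $|y|\leq|[\Pi,y]|=|[\Pi,y_\off]|\leq C|y_\off|$ pointwise. With
(\ref{cacc}) and (\ref{coer}) this gives
$$
\|r^{-1}\chi y\|+\|\chi Ly\|
\leq C\big(\|\chi'y\|+\|\chi y\|+\|\chi L\Pi\|\big).
$$
Take for $\chi$ the product of $r^{-k}$ with cutoff functions exhausting
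$t>T+1$ and having uniformly bounded derivatives. We find that if
$k\leq n$ and $y\in r^kL^2$, then $y\in r^{k+1}L^2$ and $Ly\in r^kL^2$.
Since $y\in r^{-1}L^2$, the lemma follows by induction on $k$.
\end{proof}

Put $\kappa'=1-\kappa$, and let $L'_j$, $M'_j$ be the operators
(\ref{LM}) formed from $(\nabla,\Phi)$ with $\kappa'$ in place of
$\kappa$.

\begin{lemma}\label{l_extension}
The pair $(L_1',L_2')$ extends over $X$ to a parabolic
$\kappa'$-connection $\cE'$ to which $h$ is adapted.
\end{lemma}
\begin{proof}
Let $f'$, $\gamma'$, $\nu'$ be associated to the same model
(\ref{model}) and to $\kappa'$. By (\ref{frame-f}) and the two previous
lemmas, in the frame $f'$ we have
$$
L_1'=\db-\frac{\gamma'}2+a_1,\qquad
L_2'=\kappa'\Big(\partial-\frac{\gamma'}2\Big)+(1+\kappa')\Theta+\nu'+a_2,
$$
with $a_j\in L^2$ and $(a_j)_\off\in r^nL^2$. The terms in $1/t$ have
been absorbed in the $a_j$, since they are square integrable and
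preserve the blocks.

Let $g$ be given by lemma \ref{l_db} for $a_1$ and $\gamma'$. Then
$v'=f'gr^{\gamma'}$ is a holomorphic frame for $L_1'$. We use it to
define the extension $\cE'$, with weights $\gamma'$. The bounds on
$g^{\pm1}$ say that $h$ is adapted. In the frame $v'$ we have
$L_2'=\kappa'\partial+(1+\kappa')\Theta+B$. The matrix $B$ is holomorphic
on the punctured disk because $[L_1',L_2']=0$, and
$$
r^{\gamma'}Br^{-\gamma'}=g^{-1}\Big(
\kappa'\big(\partial g-\tfrac12[\gamma',g]\big)
+(1+\kappa')[\Theta,g_\off]+(\nu'+a_2)g\Big).
$$
As $\Theta=O(r^{1-n})$, each term between the large parentheses lies in
$r^{-\epsilon}L^{4/3}$ for all $\epsilon>0$. So the product lies in
$r^{-\epsilon}L^1$ for all $\epsilon>0$, and it is bounded by lemma
\ref{l_laurent}. Thus $B$ is holomorphic at $0$ and $B(0)$ preserves the
flag, which means that $v'$ is a compatible frame.
\end{proof}

\section{Proof of theorem \ref{th:cor}}\label{s_proof}

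Let $\cE$ be a stable parabolic $\kappa$-connection of degree zero, $h$
its harmonic metric, and $\cE'$ the extension of lemma
\ref{l_extension}. Multiplying $h$ by a constant does not change
$(\nabla,\Phi)$. So, by theorem \ref{t_he} and lemma \ref{l_unique}, the
isomorphism class of $\cE'$ depends only on that of $\cE$.

Lemma \ref{l_degree} shows that $\cE'$ has degree zero, and that an
invariant subbundle $\cF'\neq0,\cE'$ has $\pdeg\cF'\leq0$. In case of
equality, the projection $p$ onto $\det\cF'$ satisfies $L'p=0$. Then
$M'p=0$, and so $Lp=0$ by (\ref{LM}). This contradicts lemma
\ref{l_stable} for $\cE$. Hence $\cE'$ is stable.

Now $h$ is an adapted harmonic metric on $\cE'$, so it is the metric of
theorem \ref{t_he} for $\cE'$. The construction applied to $\cE'$
therefore returns $(L_1,L_2)$, with an extension to which $h$ is
adapted. This extension is $\cE$ by lemma \ref{l_unique}. The two
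constructions, for $\kappa=0$ and $\kappa=1$, are thus inverse
bijections.

It remains to compare the singularities. At a puncture, lemma
\ref{l_normal} attaches a model $(\Theta,\lambda,\alpha,N)$ to $\cE$ and
a model $(\Theta',\lambda',\alpha',N')$ to $\cE'$. In view of
(\ref{frame-v}) and the discussion after it, the theorem follows from
the next statement.

\begin{claim}
The two sets of data are conjugate by a constant matrix.
\end{claim}

Let $e$ and $e'$ be the orthonormal frames of the two models, and write
$e=e'K$. Both model metrics are mutually bounded with $h$, so $K$ and
$K^{-1}$ are bounded. Lemma \ref{l_energy} applies to both models, with
the same $(\nabla,\Phi)$. Since
$\hat\nabla_\vartheta=\partial_\vartheta+i(\alpha-H/2t)$, the matrices
\begin{align*}
R_1&=\partial_\vartheta K+i\Big(\alpha'-\frac{H'}{2t}\Big)K
-iK\Big(\alpha-\frac H{2t}\Big),\\
R_2&=\Big(\Theta'+\lambda'+\frac{N'}{2t}\Big)K
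-K\Big(\Theta+\lambda+\frac N{2t}\Big)
\end{align*}
lie in $t^{-1/2}L^2$. As $\int^\infty dt/t$ diverges, there is a sequence
of circles, with $t\to\infty$, on which $tR_1$ and $tR_2$ tend to $0$ in
$L^2(S^1)$. We restrict to these circles.

From $R_1$ we get $\partial_\vartheta K+i(\alpha'K-K\alpha)\to0$ in
$L^2(S^1)$. The numbers $\alpha'_a-\alpha_b$ lie in $]-1,1[$, so Fourier
series show that $\partial_\vartheta K\to0$ in $L^2(S^1)$. Along a
subsequence, $K$ then converges uniformly to a constant matrix
$K_\infty$. This matrix is invertible, and
$\alpha'K_\infty=K_\infty\alpha$.

Consider now the entry $(a,b)$ of $R_2$. If the functions
$\Theta'_a+\lambda'_a$ and $\Theta_b+\lambda_b$ are different, then their
difference is bounded away from zero near the puncture, and so
$(K_\infty)_{ab}=0$. Thus $K_\infty$ conjugates $(\Theta,\lambda)$ to
$(\Theta',\lambda')$. The corresponding entries of
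$N'K_\infty-K_\infty N$ vanish too, because $N$ commutes with
$\Theta+\lambda$ and $N'$ with $\Theta'+\lambda'$. On the remaining
entries $2tR_2$ equals $N'K-KN$, and it tends to $0$. Therefore
$N'K_\infty=K_\infty N$. This proves the claim, and the theorem.\qed

\end{document}
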